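\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\tw}{\mathrm{tw}}

\begin{document}

\title[Surgeries on alternating knots]{Chirally cosmetic surgeries on alternating knots with many twist regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary~57K10,57K30,57K32}

\begin{abstract}
We show that a prime alternating knot with sufficiently many twist regions is distinguished from all other alternating knots by each of its non-trivial Dehn surgeries, and that the surgered manifold also determines the slope. Consequently, the conjecture of Ichihara, Ito and Saito on chirally cosmetic surgeries on alternating knots holds whenever the twist number exceeds a universal constant.
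\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a knot in $S^3$ and let $r\in\Q$. We write $S^3_K(r)$ for the oriented manifold obtained by $r$-surgery on $K$, $E(K)$ for the exterior, and $\overline K$ for the mirror image. The symbol $\cong$ stands for an orientation-preserving homeomorphism and a minus sign for reversal of orientation. Thus $-S^3_K(r)\cong S^3_{\overline K}(-r)$.

The surgeries on a non-trivial knot $K$ along distinct slopes $r,r'$ are \emph{chirally cosmetic} if $S^3_K(r)\cong -S^3_K(r')$. There are two classical sources of examples.
\begin{enumerate}
\item[(A)] Each $(2,p)$-torus knot has infinitely many such pairs (see \cite{iis1}).
\item[(B)] On an amphicheiral knot, $r$ and $-r$ form such a pair for every $r\neq0$.
\end{enumerate}
Ichihara, Ito and Saito \cite{iis2} conjectured that there are no others. Ren \cite{re} has disproved this, using chiral hyperbolic knots and slopes $\pm\frac1q$. For alternating knots, \cite{iis2} contains a separate conjecture, which is our subject.

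\begin{conjecture}\cite[Conjecture 3]{iis2}
\label{conj:alt}
An alternating knot with chirally cosmetic surgeries is amphicheiral or is a $(2,p)$-torus knot.
\end{conjecture}

This is known for genus one knots \cite{iis1}, odd pretzel knots \cite{va}, positive $2$-bridge knots \cite{it2}, and special alternating knots with more than $63$ twist regions \cite{it1}. It has been checked by computer up to $15$ crossings \cite{fps2}. The infinite families are treated with finite type invariants, Casson invariants and Heegaard Floer homology. For a pair of \emph{$0$-type}, that is, when $r'=-r$, such obstructions compare invariants of $K$ with those of $\overline K$. They say nothing about a chiral knot for which these invariants agree.

\subsection{Constraints for surgeries on alternating knots}

For a prime alternating knot $K$, let $\tw(K)$ be the number of twist regions in a twist-reduced alternating diagram (see Section \ref{section:diagram}). Our main result compares arbitrary slopes on two possibly different knots.

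\begin{theorem}
\label{theorem:main}
There is a constant $t_0$ with the following property. Let $K$ be a prime alternating knot with $\tw(K)\geq t_0$, let $K'$ be any alternating knot, and let $r,r'\in\Q$. If $S^3_K(r)\cong S^3_{K'}(r')$, then $K=K'$ and $r=r'$.
\end{theorem}

No condition is imposed on the slopes, on the signs of the crossings, or on the lengths of the twist regions. Some lower bound on the twist number is necessary: the $(\frac1a,\frac1b,\frac1c)$-surgery on the Borromean rings is a surgery on each of three double twist knots.

Taking $K'=\overline K$, and treating composite knots separately, we get the following.

\begin{corollary}
\label{cor:main}
Let $K$ be an alternating knot which is either composite, or prime with $\tw(K)\geq t_0$. If the $r$- and $r'$-surgeries on $K$ are chirally cosmetic, then $K$ is amphicheiral and $r'=-r$. In particular, any counterexample to Conjecture \ref{conj:alt} is a hyperbolic knot whose volume is below a universal constant.
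\end{corollary}

We do not settle Conjecture \ref{conj:alt} for prime knots with fewer than $t_0$ twist regions. The constant given by the proof is extremely large and we do not estimate it.

\subsection{Outline and discussion}

The geometric approach to cosmetic surgery in \cite{bhw,fps1,fps2} recognizes the core of the surgery as the shortest geodesic. This requires the slope to be long in terms of the systole of the knot complement. By the cusp area estimate of Lackenby and Purcell \cite{lp}, the core of every surgery in Theorem \ref{theorem:main} is a short geodesic. However, an alternating knot complement can contain shorter ones, so a homeomorphism might exchange the core with another curve.

Suppose that this happens. Then the core $\gamma'$ of the surgery on $K'$ is a curve in $E(K)$ whose tube contains a definite fraction of the volume. In Section \ref{section:geometry} we show that such a curve is homotopic to an \emph{axis}, a loop passing through just two faces of the diagram, and that these faces are joined by many disjoint short paths. Exchanging the roles of the two knots, we find that a power of the meridian of $K$ is a product of boundedly many conjugates of this axis and its inverse. In Section \ref{section:axis} we show that this is impossible. Both steps rest on Proposition \ref{prop:local}, which bounds the number of twist regions needed to derive a relation in the knot group.

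Several tools are borrowed. The small cancellation structure of alternating knot groups is due to Weinbaum \cite{we} and was applied to conjugacy by Appel and Schupp \cite{as}. Our analysis of four-sided regions is modeled on Lackenby's treatment of normal squares \cite{la1,la2}, and Lemma \ref{lemma:sphere} adapts an argument of Menasco \cite{me}. The configuration that this lemma excludes is the one which Baker and Motegi \cite{bm} use to construct non-characterizing slopes.

\section{The Dehn complex of an alternating diagram}

\subsection{Twist-reduced diagrams}
\label{section:diagram}

Let $D\subset S^2$ be a reduced alternating diagram of a prime knot $K$. The four faces at a crossing are distinct, and two faces share at most one edge. We call two faces \emph{adjacent} if they share an edge. The dual graph $D^*$ is a simple bipartite planar graph.

A \emph{twist region} is a maximal row of bigons, or a crossing lying on no bigon. After flypes, $D$ is \emph{twist-reduced} \cite{la2}: if a simple closed curve meets $D$ only at two crossings, passing between opposite faces at each, then one of its sides consists of a row of bigons joining these crossings. The number $t=\tw(K)$ of twist regions is assumed to be at least $3$.

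A face is \emph{main} if it is not a bigon, and an edge is \emph{main} if it lies on no bigon. Collapsing each twist region to a vertex gives a $4$-valent planar graph $\Gamma$ whose edges and faces are the main edges and main faces. The four main faces around a twist region form a $4$-cycle in $D^*$.

Suppose that faces $b,d$ are opposite at exactly $k\geq1$ crossings. We can number these crossings $x_1,\ldots,x_k$, and the other faces at them $f_0,\ldots,f_k$, so that $x_i$ lies between $f_{i-1}$ and $f_i$, and $f_1,\ldots,f_{k-1}$ are bigons. We call this the \emph{row} of $b,d$. If $k\geq2$, the row is a twist region, and we call $b,d$ its \emph{side faces}. In this case a crossing outside the row is called \emph{extra} if it lies on $b$ or $d$ and has two of the $f_i$ as opposite faces.

\begin{lemma}
\label{lemma:planar}
\begin{enumerate}
\item[(i)] Let $Q=(F,a,G,c)$ and $Q'=(F,a',G',c')$ be $4$-cycles in $D^*$. Suppose that the two pairs of edges of $F$ which they cross are disjoint and linked around $F$. Then $G=G'$, and the two pairs of edges of $G$ which they cross are also disjoint and linked.
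\item[(ii)] A row with $k\geq2$ has at most one extra crossing, and this lies on only one of the two side faces.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The faces $a,c,a',c'$ are distinct and of one color. So $a'$ and $c'$ are not on $Q$, and they lie on different sides of it. Hence $G'$ is on $Q$, and its color forces $G'=G$. The edges $Ga'$ and $Gc'$ lie on different sides of $Q$, as required.

(ii) An extra crossing has $f_0,f_k$ as opposite faces. If it lies on $b$, it is a common end of the edges $bf_0$ and $bf_k$. Then it is the only such crossing on $b$, and $b$ has $k+1\geq3$ corners. It does not lie on $d$, since it is not in the row. Suppose that there are extra crossings $z$ on $b$ and $z'$ on $d$. One side of the curve through $f_0,z,f_k,z'$ contains just the crossings $x_1,\ldots,x_k$. This side contains $b$, which is not a bigon. So the other side is a row of bigons, and $t=2$, a contradiction.
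\end{proof}

\subsection{Words and pictures}

Regard $S^3$ as the suspension of $S^2$, with poles $v_+,v_-$. The \emph{Dehn complex} $X$ has these two vertices and, for each face $F$, an edge from $v_+$ to $v_-$ passing through $F$, which we also denote by $F$. For each crossing, with faces $a,b,c,d$ in cyclic order, it has a square attached along $ab^{-1}cd^{-1}$. Then $\pi_1(X)=\pi_1(E(K))$; see \cite[Chapter II.5]{bh}.

The corners of a square correspond to the four edges of $D$ at the crossing. Those of the overpass lie at one pole and those of the underpass at the other. Since $D$ is alternating, each edge $e$ of $D$ has one end $e_+$ at which it gives a corner at $v_+$, and one end $e_-$ at which it gives a corner at $v_-$. So the link of each vertex of $X$ is $D^*$. With unit Euclidean squares, $X$ is therefore locally CAT(0).

A \emph{word} is a non-empty closed edge path in $X$. A \emph{syllable} is a single letter, or a string which alternates between the two side faces of a twist region with at least two crossings. If $F,G$ are adjacent, then $FG^{-1}$ is conjugate to $\mu^{\pm1}$, where $\mu$ is the meridian. We call its non-zero powers \emph{meridional words}. If $F_1,F_2$ are distinct non-adjacent main faces, we call $F_1F_2^{-1}$ an \emph{axis}.

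\begin{lemma}
\label{lemma:primitive}
An axis is not a proper power in $\pi_1(X)$.
\end{lemma}

\begin{proof}
An axis is a closed local geodesic of length $2$. A $j$-th root translates some geodesic line in the universal cover by $2/j$, and this line is parallel to a lift of the axis. By the flat strip theorem \cite[Theorem II.2.13]{bh}, the line either runs along edges or crosses squares parallel to their sides. So $2/j$ is an integer. It is not $1$, because each edge of $X$ has distinct ends and opposite sides of a square are distinct edges.
\end{proof}

We describe a map from a compact surface $S$ to $X$ by the preimage of the midlines of the squares. After a homotopy, this is a \emph{picture}: a graph in $S$, possibly with circle components, with univalent vertices on $\partial S$ and $4$-valent \emph{double points} in the interior. Its edges are labeled by faces, and its regions have signs which change across each edge. Each double point is labeled by a crossing, and the labels and signs around it are those of the sides and corners of the corresponding square. Conversely, every picture defines a map to $X$.

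The \emph{support} of a picture is the subcomplex of $X$ formed by the squares labeling its double points and the letters of its boundary words. Circle components can be relabeled at will, so the relation expressed by a picture holds in its support.

\subsection{The support of a minimal picture}

From now on $C$ denotes a universal constant, which may change from one occurrence to the next.

\begin{proposition}
\label{prop:local}
Consider a picture on a compact connected planar surface $S$, whose boundary words are divided into $R$ syllables in total. Assume the following.
\begin{enumerate}
\item[(a)] No picture on $S$ with the same boundary words has fewer double points.
\item[(b)] No simple closed curve in $S$ with double points on both of its sides reads a meridional word.
\end{enumerate}
Then the labels of the double points lie in at most $CR$ twist regions.
\end{proposition}

\begin{proof}
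\emph{Step 1: most regions have four corners.}
By (a), no edge joins two double points with the same label, since these would be mirror images and could be cancelled. We may erase any circle which bounds a disk region.

A corner of a region of sign $\epsilon$ at a double point determines an edge $e$ of $D$, and the label of the double point is $e_\epsilon$. Call a side of a region \emph{inner} if both of its ends are double points. The corners of an inner side labeled $F$ determine two distinct edges of $F$, and we call this pair its \emph{chord}. Thus the labels of consecutive sides of a region form a walk in $D^*$ without backtracking.

The picture cuts $\partial S$ into arcs. Exactly $R$ of them, the \emph{breaks}, lie between syllables. For a region $U$, let $\iota(U)$ be its number of corners, including those on $\partial S$, minus $4\chi(U)$. Then
\[ \sum_U\iota(U)=-4\chi(S)\leq4R. \]
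As $D^*$ has no cycle of length less than $4$, a region with $\iota<0$ is a disk with one arc on $\partial S$ and at most one corner at a double point. The letters next to this arc are equal or adjacent faces. So the arc is a break, and $\iota\geq-2$. Hence the positive values of $\iota$ add up to at most $6R$.

Call a region \emph{regular} if it is a disk with four corners and contains no break. A region with $\iota>0$ has at most $5\iota$ corners. Any other non-regular region either has no corners, or contains a break and has at most four. So the non-regular regions have at most $34R$ corners in all.

A regular region with a corner at a double point is of one of two kinds. A \emph{square} has four inner sides, whose labels form a $4$-cycle in $D^*$. A \emph{half square} has one arc on $\partial S$ and sides $b,a,d$, where only $a$ is inner and $b,d$ are the side faces in a syllable. Call a square or half square \emph{good} if all regions sharing a side with it are regular.

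Let $\mathcal T$ consist of the twist regions of the syllables of length at least two, and the twist regions containing the label of a corner of a region which is not good. Then $|\mathcal T|\leq CR$. We measure distances in $\Gamma$. Since $\Gamma$ is $4$-valent, it suffices to show that every label is within distance $5$ of $\mathcal T$.

\smallskip
\emph{Step 2: the good regions.}
Consider an inner side labeled $F$. Its chords in the two neighboring regions differ by a rotation of $F$ through one step, because each corner of $F$ is the $+$ end of one edge of $F$ and the $-$ end of the next. Call the side \emph{short} if its chords consist of consecutive edges of $F$, and \emph{long} otherwise. The two chords of a long side are disjoint and linked.

A half square with sides $b,a,d$ can be completed to a $4$-cycle in at least two ways, since at least three faces are adjacent to both $b$ and $d$. By Lemma \ref{lemma:planar} (i), two regular regions which share a long side are therefore both squares. Moreover, their sides opposite to it are long and have the same label.

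In particular, the inner side of a good half square is short. The edges of its chord meet at a crossing in the row of $b,d$. So its labels are within distance $1$ of $\mathcal T$.

Let $U$ be a good square, with $4$-cycle $Q=(a,b,c,d)$. Its opposite sides are both long or both short. Suppose that all four are long. The neighbors across $b$ and $a$ then give paths $b,a',d$ and $a,b',c$ in one disk bounded by $Q$. These are disjoint, since $a'$ and $b'$ have different colors, which contradicts planarity.

So we may assume that the sides $a,c$ are short. Their chords meet at crossings in the row of $b,d$. Hence $a=f_i$ and $c=f_j$ for some $i,j$, and the labels of $U$ are within distance $1$ of this row. If $b,d$ are long, we call $U$ a \emph{long square}. If they are short, then $|i-j|=1$, since otherwise both $b$ and $d$ would carry an extra crossing. In this case the corners of $U$ are the four edges at a single crossing $x$, and we call $U$ a \emph{round square at $x$}.

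\smallskip
\emph{Step 3: long squares.}
In each long square, join the two long sides by an arc. These arcs form disjoint simple lines. Along a line the long sides are labeled alternately by two fixed faces $b,d$, whose row has $k\geq2$.

We claim that no line is closed. Otherwise, read the short sides and the double points on its left. This gives a closed walk through the faces $f_0,\ldots,f_k$, in which each step passes through a crossing on $b$ or $d$ and consecutive crossings are distinct. Such a walk cannot use only $x_1,\ldots,x_k$, so it uses the extra crossing $z$. The same holds on the right. By Lemma \ref{lemma:planar} (ii), these two occurrences of $z$ are at ends of long sides with the same label. Cut $S$ along the line, which reads a power of $bd^{-1}$, and reglue by the rotation which matches those two sides. In the new picture, an edge joins two double points labeled $z$. Cancelling them contradicts (a).

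So each line ends at a side of a region which is not good. The row of $b,d$ is then within distance $1$ of $\mathcal T$. We have now shown that the labels of every region other than a round square are within distance $2$ of $\mathcal T$.

\smallskip
\emph{Step 4: round squares.}
Let $U$ be a round square at $x$, of sign $\epsilon$. Call an edge $e$ at $x$ \emph{active} for $U$ if $x=e_{-\epsilon}$. The two active edges are opposite at $x$. Let $e$ be active, and let $F$ be a main face containing $e$. In the region $U'$ across the side $F$ of $U$, the chord consists of the two edges of $F$ at the other end $e_\epsilon$ of $e$. As $F$ is not a bigon, these have no other common end. So if $U'$ is round, it is round at $e_\epsilon$, and $e$ is again active.

Let $\tau$ be the twist region of $x$. If $\tau$ has more than one crossing, each active edge lies on a side face, and the two point toward different ends of $\tau$. By repeating the move above, we travel toward one end. We either meet a region which is not round, or reach a round square with an active main edge $e$ leaving $\tau$. If $\tau$ is a single crossing, $U$ already has such an edge.

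Let $F,G$ be the faces of $e$. In each round square for which $e$ is active, join the sides $F$ and $G$ by an arc. A closed curve formed by these arcs would read a meridional word and have double points on both sides, contrary to (b). So by following the arcs we again meet a region which is not round.

In either case, this region shares a side with a round square at a crossing within distance $1$ of $\tau$. Hence $\tau$ is within distance $4$ of $\mathcal T$, and the labels of $U$ are within distance $5$.
\end{proof}

\section{Constraint for products of axes}
\label{section:axis}

Let $\alpha=F_1F_2^{-1}$ be an axis, and let $\beta$ be a simple path from $F_1$ to $F_2$ in $D^*$. Removing a neighborhood of $\beta$ from $S^2$ leaves a rectangle with top side in $F_1$ and bottom side in $F_2$. Glue these two sides to get an annulus $A$, and regard it as the equatorial annulus of $S^2\times[0,1]$. What remains of $D$ is a diagram on $A$ of a tangle $T_\beta\subset S^2\times[0,1]$. All regions of this diagram are disks, and $F_1,F_2$ have merged into one region.

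\begin{lemma}
\label{lemma:sphere}
No sphere in the interior of $S^2\times[0,1]$ meets $T_\beta$ transversely in exactly one point.
\end{lemma}

\begin{proof}
As in \cite{me}, put $T_\beta$ on $A$, except that at each crossing the strands follow the upper and lower hemispheres of a small ball, called a bubble. The annulus and the bubbles cut off an upper and a lower ball. Let $S_+$ be the boundary of the upper one.

Suppose that such a sphere $\Sigma$ exists. We may assume that it meets the bubbles in saddles, that it is transverse to $A$ elsewhere, and that its puncture is outside the bubbles. Choose $\Sigma$ to minimize first the number of saddles and then the number of circles of $\Sigma\cap S_+$. Note that if $\Sigma$ is surgered along a disk which meets $T_\beta$ at most once, then one of the two resulting spheres again has exactly one puncture. It follows that every circle meets a bubble or the puncture, since otherwise we could surger along an innermost disk in a region.

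Let $\Delta\subset S_+$ be an innermost disk, so that $\Delta\cap\Sigma=\partial\Delta$. We claim that $\partial\Delta$ never passes a bubble with the overpass on the side of $\Delta$. By surgery along a push-off of $\Delta$, we may assume that $\partial\Delta$ bounds a disk of $\Sigma$ parallel to $\Delta$ in the upper ball. If the claim fails, $\Delta$ contains a strip of an upper hemisphere between two consecutive arcs of $\Sigma$. We use the two moves from \cite[Lemma 1]{me}. If the arcs belong to different saddles, we push the band of $\Sigma$ above the strip through the bubble, which removes both saddles. If they belong to the same saddle, then the band and the saddle encircle the overpass, and surgery along the resulting meridian disk removes the saddle. Both moves contradict minimality.

Now consider a circle which misses the puncture. At each bubble it passes between adjacent faces of $D$. As $D$ is alternating, the overpass lies on one fixed side when the circle goes from black to white, and on the other side when it goes from white to black. Suppose that all passages are of the same kind. Then the color changes between any two consecutive bubbles, which is possible only in the merged region. So each passage is between $F_1$ and $F_2$, although these are not adjacent. Thus the circle has overpasses on both sides, and it bounds no innermost disk.

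The sphere $S_+$ contains at least two innermost disks. Both must be bounded by the circle through the puncture, so by the claim this circle meets no bubble. It therefore crosses the diagram exactly once, along an edge with the same region on both sides. Again $F_1$ and $F_2$ are adjacent, a contradiction.
\end{proof}

We say that $\alpha$ has \emph{type $(N,w)$} if $F_1$ and $F_2$ are joined in $D^*$ by $N$ simple paths of length at most $w$, whose interiors are pairwise disjoint and contain only main faces. Each such path expresses $\alpha$ as a product of at most $w$ conjugates of $\mu^{\pm1}$.

\begin{proposition}
\label{prop:product}
Let $\alpha$ be an axis of type $(N,w)$. If a non-zero power of $\mu$ is a product of at most $w$ conjugates of $\alpha^{\pm1}$ in $\pi_1(E(K))$, then $N\leq Cw^2$.
\end{proposition}

\begin{proof}
There is a picture on a disk with at most $w$ holes, such that each hole reads $\alpha^{\pm1}$ and the outer boundary reads a meridional word $(FG^{-1})^j$. Among all such pictures, for all meridional words, take one with the fewest double points. Linking numbers with $K$ give $|j|\leq w^2$. Condition (a) of Proposition \ref{prop:local} holds. So does (b), since we could otherwise discard the outside of the curve in question. Hence the support $X_0$ contains at most $Cw^2$ main faces.

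If $N$ is larger than this, one of the $N$ paths, say $\beta$, has no interior face in $X_0$. Send the poles to points above and below $A$, and each edge of $X_0$ to an arc through the corresponding region. This extends over the squares to a map from $X_0$ to the exterior of $T_\beta$. The map kills $\alpha$, so it kills $(FG^{-1})^j$, which goes to a non-zero power of a meridian of $T_\beta$. By the loop theorem, that meridian bounds a disk in the exterior. This contradicts Lemma \ref{lemma:sphere}.
\end{proof}

\section{Constraint from the cusp area}
\label{section:geometry}

\subsection{Cusps and Dehn filling}

By \cite{me}, a prime alternating knot is hyperbolic unless it is a $(2,p)$-torus knot. We use the following estimates.

\begin{theorem}\cite[Theorem 1]{la2}, \cite[Theorem 1.1]{lp}
\label{theorem:area}
The complement of a hyperbolic alternating knot $K$ has volume at most $C\,\tw(K)$, and the boundary of its maximal cusp has area at least $(\tw(K)-2)/C$.
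\end{theorem}

Fix a small $\varepsilon>0$ such that $10\varepsilon$ is less than the Margulis constant. The \emph{thin part} of a hyperbolic manifold consists of the points on essential loops shorter than $\varepsilon$. We write $\T(\cdot)$ for its component around a short geodesic or a cusp. The \emph{normalized length} of a slope is its length on a horotorus divided by the square root of the area.

\begin{theorem}[Hodgson--Kerckhoff \cite{hk}, Brock--Bromberg \cite{bb}]
\label{theorem:filling}
There is a constant $L$ with the following property. Let $Y$ be a Dehn filling of a one-cusped hyperbolic $3$-manifold $M$ of finite volume, along a slope of normalized length at least $L$. Then $Y$ is hyperbolic, and the core is isotopic to a geodesic $\gamma$ shorter than $\varepsilon/10$. Moreover, the identification of $Y\setminus\gamma$ with $M$ can be chosen to restrict to a $2$-bilipschitz diffeomorphism $Y\setminus\T(\gamma)\to M\setminus\T(\mathrm{cusp})$.
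\end{theorem}

\subsection{The two cores}
\label{section:cores}

Let $K,K',r,r'$ be as in Theorem \ref{theorem:main}, with $t=\tw(K)$ large, and put $M=S^3\setminus K$ and $Y=S^3_K(r)$. On the maximal cusp, $\mu$ has length at most $6$ \cite{ag,la1}, so every other slope has length at least one sixth of the area. By Theorem \ref{theorem:area}, $\mu$ is the shortest slope and Theorem \ref{theorem:filling} applies to $r$. Let $\gamma\subset Y$ be the geodesic core.

The \emph{collar} $\mathcal C\subset M$ is the set of points outside $\T(\mathrm{cusp})$ and within distance $1$ of it. It is foliated by horotori. On each of them, $\mu$ has length between $\varepsilon$ and $3\varepsilon$, and the area is at least $t/C$. Consequently, a closed curve on such a torus has length at least $t/C$ unless it is homotopic there to a power of $\mu$.

The volume of $Y$ is at least $t/C$, since $Y$ contains a bilipschitz copy of $\mathcal C$. Trivial, torus and composite knots have no hyperbolic surgeries, so $M'=S^3\setminus K'$ is hyperbolic. Its volume exceeds that of $Y$ \cite{th}, so $t'=\tw(K')\geq t/C$. Thus everything above applies to $K'$ as well, and $t\geq t'/C$. We denote the corresponding objects by $\mu'$, $\gamma'$ and $\mathcal C'$. By Mostow rigidity, we may identify $S^3_{K'}(r')$ with $Y$ by an orientation-preserving isometry.

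\emph{For the rest of this section we assume that $\gamma\neq\gamma'$.}

The solid torus $\T(\gamma')\cup\mathcal C'\subset Y$ is covered by essential loops shorter than $6\varepsilon$. By the Margulis lemma it is disjoint from $\T(\gamma)$. We therefore regard it as a subset of $M\setminus\T(\mathrm{cusp})$. The resulting embedding of $\mathcal C'\subset M'$ in $M$ is $4$-bilipschitz.

In $\pi_1(M)$, the element $\mu'$ is a non-zero power of $\gamma'$. In $\pi_1(Y)$, the element $\gamma'$ is not a proper power and is not conjugate to a power of $\gamma$. Hence $\gamma'$ is loxodromic and is not a proper power in $\pi_1(M)$.

\subsection{The second core is an axis}

We use the diagram $D$ of $K$ and the notation of Section \ref{section:diagram}.

\begin{lemma}
\label{lemma:words}
There are at least $t/C$ pairwise disjoint non-empty sets $\Omega_i$ of twist regions, and words $p_i$, with the following properties.
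\begin{enumerate}
\item[(i)] Each $\Omega_i$ is connected in $\Gamma$ and has at most $C$ elements.
\item[(ii)] The word $p_i$ has at most $C$ syllables, and its letters are main faces around members of $\Omega_i$.
\item[(iii)] All the $p_i$ are freely homotopic to the same non-zero power of $\gamma'$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: a triangulation.}
The dual of $\Gamma$ divides $S^2$ into quadrilaterals, one for each twist region $\tau$. Their suspensions divide $E(K)$ into pieces $E_\tau$. These meet along once-punctured bigons, one for each main edge, and the sides of these bigons are edges of $X$.

If $\tau$ has side faces $b,d$, let $V_\tau$ be a solid torus in the interior of $E_\tau$ whose core is a push-off of the loop $bd^{-1}$. If $\tau$ is a single crossing, let $V_\tau$ be empty. Twisting along the disk bounded by the core changes the number of crossings by two. Hence the manifolds $E_\tau\setminus\mathrm{int}\,V_\tau$, with their four punctured bigons, fall into finitely many models. Triangulate the models, using one symmetric triangulation for all the bigons, and extend over each $V_\tau$ in any way. Then each $E_\tau$ has at most $C$ simplices outside $V_\tau$.

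Each $E_\tau$ is the product of a pair of pants with an interval, so its fundamental group is generated by loops in its four edges of $X$. The model is obtained by drilling a curve parallel to the boundary. Its group is thus generated by those loops together with $\pi_1(\partial V_\tau)$, and the latter maps to powers of $bd^{-1}$ in $E_\tau$. Join each vertex of each model to $v_+$ by a fixed path, which stays in an edge of $X$ or in a bigon whenever the vertex lies in one. Then each edge of a model becomes a word with at most $C$ syllables. It follows that an essential loop which avoids the $V_\tau$ and passes through $k$ tetrahedra is homotopic to a word with at most $Ck$ syllables. The letters of this word are main faces around the twist regions visited.

\smallskip
\emph{Step 2: straightening.}
Homotope the inclusion $E(K)\to M$ so that $\partial E(K)$ goes into $\T(\mathrm{cusp})$ and each $V_\tau$ goes into the closed geodesic homotopic to its core. If there is no such geodesic, send $V_\tau$ into $\T(\mathrm{cusp})$. Then straighten all simplices, as in \cite{th}, to get a map $f$. Geodesics and horoballs are convex, so $f$ has the same properties. It has degree one over $M\setminus\T(\mathrm{cusp})$. Each of its triangles has area at most $\pi$, and each tetrahedron has volume at most $C$.

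\smallskip
\emph{Step 3: averaging.}
The collar $\mathcal C'$ is fibered by horocycles homotopic to $\mu'$, over an annulus $B$ of area at least $t/C$. The projection to $B$ is locally $C$-Lipschitz in the metric of $M$. For almost every $y\in B$, the preimage $L_y$ under $f$ of the fiber over $y$ is a closed $1$-manifold. It is transverse to the triangles and misses the edges, $\partial E(K)$ and all the $V_\tau$. The degrees of its components over the fiber add up to one.

By the area formula, the number of points of $L_y$ on a given triangle has integral at most $C$ over $B$. The sum of the absolute values of the degrees has integral at most $C$ times the total volume of the tetrahedra, hence at most $Ct$. So for a set of $y$ of area at least $t/C$, the preimage $L_y$ meets the triangles in at most $C$ points and all its degrees are at most $C$ in absolute value.

For such a $y$, choose a component of non-zero degree, and let $\Omega_y$ be the set of twist regions it visits. By Step 1, it gives a word satisfying (i) and (ii). The component is essential, so it meets a triangle in each piece that it visits. Hence a given twist region belongs to $\Omega_y$ only for a set of $y$ of area at most $C$. Choosing the points $y$ one at a time, we obtain at least $t/C$ pairwise disjoint sets $\Omega_y$. Keeping those with the most frequent degree gives (iii).
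\end{proof}

\begin{proposition}
\label{prop:axis}
There is a universal constant $w$ such that, for each $N$ and all sufficiently large $t$, the curve $\gamma'$ is freely homotopic in $M$ to an axis of type $(N,w)$.
\end{proposition}

\begin{proof}
Let $\mathcal G$ be the planar graph obtained from $\Gamma$ by adding a vertex in each face, joined to the twist regions around it.

For $i\geq2$, take a picture on an annulus between $p_1$ and $p_i$ with the fewest double points. It satisfies (b) of Proposition \ref{prop:local}, because $\gamma'$ is loxodromic. Let $\mathcal S_i$ consist of the twist regions containing its labels, the members of $\Omega_1\cup\Omega_i$, and all main faces around any of these. This is a set of at most $C$ vertices of $\mathcal G$.

By the sunflower lemma \cite{er}, we can pass to a subfamily of indices in which any two of the $\mathcal S_i$ have the same intersection $Z$. The size of this subfamily tends to infinity with $t$. The set $Z$ contains $\Omega_1$, and it contains the main faces around each of its twist regions. Discard the at most $|Z|$ indices for which $\Omega_i$ meets $Z$.

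In the subgraph of $\mathcal G$ spanned by $\mathcal S_i\setminus Z$, let $H_i$ be the component containing $\Omega_i$. The $H_i$ are pairwise disjoint. Since $|Z|\leq C$, for large $t$ there are at least $\max\{N,3\}$ indices for which the faces in $Z$ joined to $H_i$ form one and the same set $Z_*$. A planar graph has no $K_{3,3}$ minor, so $|Z_*|\leq2$.

Fix one of these indices $i$. Let $X'\subset X$ be the union of the closed squares of the twist regions in $H_i$, and let $X''$ be the union for the other twist regions in $\mathcal S_i$. A face common to $X'$ and $X''$ is a main face in $Z$: otherwise it would lie in $H_i$, and so would all twist regions of $\mathcal S_i$ around it. So $X'\cap X''$ is a graph whose edges lie in $Z_*$.

The loops $p_i\subset X'$ and $p_1\subset X''$ are freely homotopic in $X'\cup X''$. Replace this union by the double mapping cylinder, and make the homotopy transverse to its middle. The preimage of the middle separates the two ends of the annulus, so it contains a core circle. Thus $p_1$ is homotopic into $X'\cap X''$. It follows that $Z_*=\{F_1,F_2\}$ has two elements, and that a non-zero power of $\gamma'$ is conjugate to a power of $\alpha=F_1F_2^{-1}$.

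Since $\gamma'$ is loxodromic and not a proper power, $\alpha$ is conjugate to a non-zero power of $\gamma'$. In particular $F_1,F_2$ are not adjacent, so $\alpha$ is an axis. By Lemma \ref{lemma:primitive}, after exchanging $F_1$ and $F_2$ if necessary, $\alpha$ is conjugate to $\gamma'$.

Finally, for each of our indices, the main faces around the twist regions of $H_i$ span a connected subgraph of $D^*$. It contains $F_1$ and $F_2$, and its other vertices lie in $H_i$. This gives $N$ paths from $F_1$ to $F_2$ with disjoint interiors. Their lengths are at most $|\mathcal S_i|\leq C$, independently of $N$.
\end{proof}

\begin{lemma}
\label{lemma:transfer}
For sufficiently large $t$, a non-zero power of $\mu'$ is a product of at most $w$ conjugates of $\mu^{\pm1}$ in $\pi_1(Y\setminus(\gamma\cup\gamma'))$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:axis}, there is a map to $M$ from a disk $P$ with at most $w$ holes, which sends the outer boundary to $\gamma'$ and the boundaries of the holes to meridians in $\T(\mathrm{cusp})$. Triangulate $P$ with one vertex on each boundary circle, and straighten the map. The area is then at most $C$. The boundaries of the holes remain in $\T(\mathrm{cusp})$. The outer boundary is a loop shorter than $\varepsilon/5$ based on $\gamma'$, so it remains in $\T(\gamma')$.

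By the coarea formula, some horotorus $T\subset\mathcal C'$ is transverse to the map and has a preimage of total length at most $C$. For large $t$, each circle of the preimage therefore represents a power of $\mu'$ in $\pi_1(T)$. Call the circle \emph{essential} if the power is non-zero. Such a circle is homologically non-trivial in the solid torus $U\supset\gamma'$ bounded by $T$.

The circles cut $P$ into pieces. A piece which maps into $U$ contains no boundary of a hole. The outermost piece maps into $U$, so homology in $U$ shows that an essential circle exists. Take one which is innermost in the disk, and consider the piece just inside it. All its other boundary circles on $T$ are null-homotopic in $T$. By homology again, this piece cannot map into $U$. So it maps into $M\setminus\mathrm{int}\,U$, and capping off those other circles in $T$ gives the required relation.
\end{proof}

\section{Proofs of the main results}

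\begin{proof}[Proof of Theorem \ref{theorem:main}]
We use the setting of Section \ref{section:cores}, which is symmetric in $K$ and $K'$. Let $w$ be the constant of Proposition \ref{prop:axis}. Fix $N$ larger than the bound in Proposition \ref{prop:product}, and then take $t_0$ large.

Suppose that $\gamma\neq\gamma'$. By Proposition \ref{prop:axis}, $\gamma'$ is homotopic in $M$ to an axis $\alpha$ of type $(N,w)$. Regard $\gamma'$ as a knot in $S^3\supset M$. The meridian $\mu$ is trivial in $S^3\setminus\gamma'$, so Lemma \ref{lemma:transfer} shows that $\mu'$ is null-homologous there. Hence $\mu'$ is the preferred longitude of this knot, and it is conjugate to $\alpha^{\pm1}$ in $\pi_1(M)$.

Now apply Lemma \ref{lemma:transfer} with $K$ and $K'$ exchanged. It shows that a non-zero power of $\mu$ is a product of at most $w$ conjugates of $(\mu')^{\pm1}$ in $\pi_1(Y\setminus(\gamma\cup\gamma'))$. In $\pi_1(M)$ this becomes a product of at most $w$ conjugates of $\alpha^{\pm1}$, contrary to Proposition \ref{prop:product}.

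Therefore $\gamma=\gamma'$. So there is an orientation-preserving homeomorphism $E(K)\to E(K')$ which sends the slope $r$ to $r'$. By \cite{gl} it sends the meridian to the meridian. Hence $K=K'$ and $r=r'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
We have $S^3_K(r)\cong S^3_{\overline K}(-r')$. If $K$ is prime, Theorem \ref{theorem:main} gives $K=\overline K$ and $r=-r'$. The composite case is Proposition \ref{prop:composite} below. A counterexample to Conjecture \ref{conj:alt} is thus a hyperbolic knot with $\tw(K)<t_0$, and Theorem \ref{theorem:area} bounds its volume.
\end{proof}

\appendix
\section{Composite knots}

For completeness, we give the routine JSJ argument for composite knots.

\begin{proposition}
\label{prop:composite}
If the $r$- and $r'$-surgeries on a composite alternating knot $K$ are chirally cosmetic, then $K$ is amphicheiral and $r'=-r$.
\end{proposition}

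\begin{proof}
By \cite{me}, the prime summands $K_1,\ldots,K_k$ of $K$ are hyperbolic knots or torus knots. The manifold $S^3_K(\frac mn)$ is the union of the $E(K_i)$ and a Seifert fibered space $W$ with $k$ boundary tori. The fibers on $\partial W$ are meridians of the $K_i$. The core of the surgery is a fiber of multiplicity $|n|$, and all other fibers are regular.

These are the JSJ pieces, unless $k=2$ and $|n|=1$. In that case $W=T^2\times[0,1]$, and the JSJ pieces are $E(K_1)$ and $E(K_2)$, except when both are Seifert fibered with matching fibers. The fibers match for at most one slope. That slope is the only one which gives a Seifert fibered manifold, so it is neither $r$ nor $r'$.

After an isotopy, the given homeomorphism therefore permutes the $E(K_i)$, which are the pieces with connected boundary. By \cite{gl} it preserves their meridians. So its restriction to $W$ is isotopic to a fiber-preserving map, and we may arrange that it sends the core to the core. We obtain an orientation-reversing homeomorphism of $E(K)$ which sends $r$ to $r'$, and the claim follows from \cite{gl}.
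\end{proof}

\end{document}
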